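\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Flatness, projections, and linear local contractibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of David and Vellis that, on a linearly locally contractible (LLC) manifold in $\R^n$, the bilateral theta numbers are bounded by a multiple of the unilateral beta numbers. The proof rests on one homotopy and uses neither limits of manifolds nor homology manifolds. It also strengthens the theorem: the two numbers are taken on the same ball, the constants are explicit, and the bound for small beta numbers is optimal.
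\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^n$ can be called \emph{flat} in a ball for two reasons. It may lie near a plane, or it may in addition pass near every point of that plane. The first, unilateral, notion governs the traveling salesman theorem of Jones \cite{Jones}. The second, bilateral, notion is the hypothesis of the disk theorem of Reifenberg \cite{Reifenberg}. This paper is about passing from the first to the second. Our normalizations are those of \cite{DV}.

\begin{definition}
Let $1\leq m\leq n$, let $E\subseteq\R^n$, and let $B=B(x,r)$ be a closed ball with $x\in E$. Set
\begin{align*}
\beta^m_E(B) &= \frac1r\inf_{P\in\Gr(m,n)}\ \sup_{y\in E\cap B}\dist(y,x+P),\\
\theta^m_E(B) &= \frac1r\inf_{P\in\Gr(m,n)} d_H\big((x+P)\cap B,\ E\cap B\big),
\end{align*}
where $P$ ranges over the $m$-dimensional linear subspaces of $\R^n$ and $d_H$ denotes Hausdorff distance.
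\end{definition}

One always has $\beta^m_E(B)\leq\theta^m_E(B)\leq 1$, the upper bound because both sets in the definition of $\theta^m_E(B)$ contain the center of $B$. The ratio of $\theta$ to $\beta$ is unbounded at the edge of a half-plane, and also at the tip of a cusp on a surface. Edges are excluded by working with manifolds, and cusps by the next condition.

\begin{definition}
Let $C\geq 1$ and $R>0$. A set $E\subseteq\R^n$ is \emph{$(C,R)$-linearly locally contractible}, or \emph{$(C,R)$-LLC}, if the inclusion of $E\cap B(x,r)$ into $E\cap B(x,Cr)$ is homotopic to a constant map whenever $x\in E$ and $0<r<R$.
\end{definition}

Requiring $C\geq1$ loses nothing, since $C$ may always be increased. By a \emph{closed $m$-manifold} in $\R^n$ we mean a closed subset that is a topological $m$-manifold without boundary. It need not be compact, connected, or orientable.

\begin{theorem}\label{thm:main}
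Let $M\subseteq\R^n$ be a closed $(C,R)$-LLC $m$-manifold, and let $K=2(8C)^n$. Then for all $x\in M$ and $0<r<R/K$,
\begin{equation}\label{eq:main}
\theta^m_M(B(x,r))\leq K\beta^m_M(B(x,r))\leq 2K\beta^m_M(B(x,2r)).
\end{equation}
\end{theorem}

The inequality between the outer terms of \eqref{eq:main}, with unspecified constants depending on $C$, $R$, and $n$, is the main theorem of David and Vellis \cite[Theorem 1.3]{DV}. We deduce Theorem \ref{thm:main} from an optimal estimate for small $\beta$, Theorem \ref{thm:sharp}, which also contains their refinement \cite[Theorem 3.1]{DV}.

The proof in \cite{DV}, the only earlier one that we know of, has two stages.
\begin{itemize}
\item A compactness argument shows that small $\beta$ forces small $\theta$, with no rate. It uses the theorem that limits of uniformly LLC manifolds are homology manifolds \cite[Proposition 2.19]{David}, together with invariance of domain for cohomology manifolds \cite[\S V.16]{Bredon}.
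\item The linear rate then comes from applying Brouwer's theorem to $p\circ\phi$, where $\phi$ is Borsuk's retraction onto $M$ and $p$ is the orthogonal projection onto the approximating plane $P$.
\end{itemize}
The first stage is needed because $p\circ\phi$ is close to the identity of $P$ only after $P$ is known to be close to $M$.

We keep the two maps of \cite{DV} and compose them in the other order. Unilateral flatness alone makes $\phi\circ p$ close to the identity of $M$, so the first stage can be dropped. If $p$ missed a point of a suitable disk in $P$, then pushing away from that point would make the identity of $M$ factor locally, up to homotopy, through an $(m-1)$-sphere. The mod $2$ fundamental class forbids this. We construct the retraction in full, so the proof quotes only Whitney cubes and one textbook lemma on singular homology.

The tools are classical. Playing a map built from local contractibility against the fundamental class goes back at least to Gromov's filling radius estimates \cite{Gromov}, and is central to the work of Semmes on LLC manifolds \cite{Semmes}. The nearest recent use that we know of is to show that certain Lipschitz maps from LLC manifolds to Euclidean space have local degree $\pm1$ at almost every point of a bi-Lipschitz piece; see Basso, Marti, and Wenger \cite{BMW} and Cavallucci, Marti, Mondino, and Perales \cite[Proposition 5.16]{CMMP}. Radial projection from an omitted point is also a standard device. Our contribution is the observation that these tools give \eqref{eq:main} in a single step.

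\subsection{Menger curvature and parametrization}

For points $x_0,\dots,x_{m+1}\in\R^n$ with convex hull $\Delta$, let $\mathcal{K}(x_0,\dots,x_{m+1})=\mathcal{H}^{m+1}(\Delta)/(\diam\Delta)^{m+2}$, read as $0$ if $\Delta$ is a point. For $l\in\{1,\dots,m+2\}$ and $q>0$, Kolasi\'nski \cite{Kol} studied the energies
\[
\mathcal{E}^{m,l}_q(X)=\int_{X^l}\ \sup_{x_l,\dots,x_{m+1}\in X}\mathcal{K}(x_0,\dots,x_{m+1})^q\,d\mathcal{H}^{ml}(x_0,\dots,x_{l-1}).
\]
His regularity theorem assumes that $\theta$ is controlled by $\beta$ on the same ball. Because of the doubled radius, David and Vellis had to go back into its proof to obtain the following application. With Theorem \ref{thm:main}, it applies as stated.

\begin{corollary}[{\cite[Theorem 5.3]{DV}}]\label{cor:menger}
A compact LLC $m$-manifold $M\subset\R^n$ with $\mathcal{E}^{m,l}_q(M)<\infty$ for some $q>ml$ is a submanifold of class $C^{1,\alpha}$, where $\alpha=\frac{q-ml}{(q+ml)(m+1)}$.
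\end{corollary}

\subsection{Outline of the paper}
Section \ref{sec:prelim} records the two standard facts that we use. Section \ref{sec:LLC} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:menger} that of Corollary \ref{cor:menger}.

\section{Notation and preliminaries}\label{sec:prelim}

Balls and simplices are closed, and $\zero$ is the origin of $\R^n$.

Let $E\subseteq\R^n$ be closed and non-empty. The Whitney decomposition \cite[Chapter VI, \S1]{Stein} writes $\R^n\setminus E$ as a locally finite union of dyadic cubes $Q$ with disjoint interiors and $\diam Q\leq\dist(Q,E)$. Among all faces of these cubes, keep those that contain no smaller face of the same dimension. Since the cubes are dyadic, these faces form a cell complex. Coning the boundary of each cell from its center, in order of increasing dimension, gives a \emph{Whitney triangulation}: a locally finite triangulation of $\R^n\setminus E$ in which every simplex $\sigma$ satisfies
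\begin{equation}\label{eq:whitney}
\diam\sigma\leq\dist(\sigma,E).
\end{equation}

All homology groups are singular, with coefficients in $\Z/2$. Every manifold is orientable over $\Z/2$, so the usual lemma on fundamental classes takes the following form.

\begin{lemma}[{\cite[Lemma 3.27]{Hatcher}}]\label{lem:class}
Let $N$ be a topological $k$-manifold without boundary, and let $A\subseteq N$ be compact.
\begin{enumerate}[(a)]
\item Some class in $H_k(N,N\setminus A)$ has non-zero image in $H_k(N,N\setminus\{a\})\cong\Z/2$ for every $a\in A$.
\item $H_i(N,N\setminus A)=0$ for all $i>k$.
\end{enumerate}
\end{lemma}

\section{LLC manifolds}\label{sec:LLC}

Throughout this section, $L=(8C)^n$ and $K=2L$. Theorem \ref{thm:main} is a consequence of the next estimate, whose flatness hypothesis concerns one ball only.

\begin{theorem}\label{thm:sharp}
Let $M\subseteq\R^n$ be a closed $(C,R)$-LLC $m$-manifold, and let $B=B(x,r)$ with $x\in M$ and $0<r<R/K$. If $\beta:=\beta^m_M(B)\leq 1/K$, then
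\begin{equation}\label{eq:sharp}
\theta^m_M(B)\leq\sqrt{2-2\sqrt{1-\beta^2}}\leq\left(1+\tfrac12\beta^2\right)\beta.
\end{equation}
\end{theorem}

For topological circles with uniformly small beta numbers, the middle expression already appears in the proof of \cite[Theorem 1.5]{DV}.

\subsection{The retraction}

The LLC condition enters only through the following lemma, which goes back to Borsuk \cite{Borsuk}; compare \cite[Lemma 3.5]{DV}, where it is quoted. We include the classical proof by induction on skeleta.

\begin{lemma}\label{lem:retraction}
Let $E\subseteq\R^n$ be closed and $(C,R)$-LLC, and let $B=B(x,r)$ with $x\in E$ and $0<r<R/K$. There is a continuous map $\phi\colon B\to E$ with
\begin{equation}\label{eq:retraction}
|\phi(y)-y|\leq L\dist(y,E)\quad\text{for all $y\in B$.}
\end{equation}
\end{lemma}

\begin{proof}
In a Whitney triangulation of $\R^n\setminus E$, let $T$ be the subcomplex formed by the simplices that meet $B$ and their faces. By \eqref{eq:whitney}, all points of $T$ are within $2r$ of $E$. Put $L_k=(8C)^k$. For $k=0,\dots,n$, we define $\phi$ on the $k$-skeleton of $T$ so that $|\phi(y)-y|\leq L_k\dist(y,E)$ there.

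Send each vertex to a nearest point of $E$. Suppose that $\phi$ is defined on the $k$-skeleton, where $k<n$. Let $\sigma$ be a $(k+1)$-simplex of $T$, let $v$ be one of its vertices, and let $a=\dist(\sigma,E)\in(0,2r]$. By \eqref{eq:whitney}, we have $\diam\sigma\leq a$ and $a\leq\dist(\cdot,E)\leq 2a$ on $\sigma$. Hence, for $y\in\partial\sigma$,
\[
|\phi(y)-\phi(v)|\leq|\phi(y)-y|+|y-v|+|v-\phi(v)|\leq 2L_ka+a+2a\leq 5L_ka.
\]
Since $5L_ka\leq 10L_{n-1}r\leq Kr<R$, the map $\phi|_{\partial\sigma}$ is null-homotopic in the set $E\cap B(\phi(v),5CL_ka)$. It therefore extends over $\sigma$ with values in that set. For $y\in\sigma$, the extension satisfies
\[
|\phi(y)-y|\leq 5CL_ka+2a+a\leq L_{k+1}\dist(y,E),
\]
which completes the induction.

By local finiteness, $\phi$ is continuous on $B\setminus E$. Set $\phi(e)=e$ for $e\in E\cap B$. Then \eqref{eq:retraction} holds, and it gives $|\phi(y)-e|\leq(L+1)|y-e|$ for $y\in B$. So $\phi$ is continuous at each such $e$ as well.
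\end{proof}

\subsection{The projection covers a disk}

The next proposition is the main step.

\begin{proposition}\label{prop:disk}
Let $M\subseteq\R^n$ be a closed $m$-manifold containing $\zero$, let $B=B(\zero,1)$, and let $\phi\colon B\to M$ be a continuous map satisfying \eqref{eq:retraction} with $E=M$. Let $p$ be the orthogonal projection onto some $P\in\Gr(m,n)$, and suppose that
\[
|y-p(y)|\leq\beta<\frac1{L+1}\quad\text{for all $y\in M\cap B$.}
\]
Then $p(M\cap B)\supseteq P\cap B(\zero,s)$, where $s=\sqrt{1-\beta^2}$.
\end{proposition}

\begin{proof}
Suppose not. Since $p(M\cap B)$ is compact, it then omits a point $z\in P$ with $|z|<s$. Let $S=P\cap\partial B(\zero,s)$, an $(m-1)$-sphere, and let $\rho\colon P\setminus\{z\}\to S$ be the retraction along rays from $z$. Put
\[
X=\{y\in M\cap B:|p(y)|\leq s\}\quad\text{and}\quad U=\{y\in M\cap B:|p(y)|<s\}.
\]
The set $X$ is compact. Each $y\in U$ has $|y|^2<s^2+\beta^2=1$, so $U$ is open in $M$ and is itself an $m$-manifold. As $B$ is convex, we can define a homotopy $f_t\colon X\to M$ by
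\[
f_t(y)=\phi\big((1-t)y+t\rho(p(y))\big),\qquad 0\leq t\leq 1.
\]
By \eqref{eq:retraction}, $f_0$ is the inclusion.

Let $y\in X\setminus U$. Then $p(y)\in S$, so $f_t(y)=\phi(w)$ with $w=(1-t)y+tp(y)$. We have $|w|\geq|p(w)|=s\geq 1-\beta$ and $\dist(w,M)\leq|w-y|\leq\beta$. Thus
\[
|f_t(y)|\geq|w|-|\phi(w)-w|\geq 1-\beta-L\beta>0.
\]
It follows that the compact set
\[
Z=\{y\in X: f_t(y)=\zero\text{ for some }t\in[0,1]\}
\]
lies in $U$. It also contains $\zero$. By the definition of $Z$, we have a homotopy of maps of pairs
\[
f_t\colon(U,U\setminus Z)\longrightarrow(M,M\setminus\{\zero\}),
\]
so $f_0$ and $f_1$ induce the same map on $H_m$.

The map $f_0$ is the composition of the inclusions
\[
(U,U\setminus Z)\longrightarrow(U,U\setminus\{\zero\})\longrightarrow(M,M\setminus\{\zero\}).
\]
On $H_m$, the first is non-zero by Lemma \ref{lem:class}(a), and the second is an isomorphism by excision. So $f_0$ is non-zero on $H_m$.

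The map $f_1$ is the composition
\[
(U,U\setminus Z)\xrightarrow{\ \rho\circ p\ }(S,S\setminus\phi^{-1}(\zero))\xrightarrow{\ \phi\ }(M,M\setminus\{\zero\}).
\]
Since $S$ is an $(m-1)$-manifold and $S\cap\phi^{-1}(\zero)$ is compact, the middle pair has $H_m=0$ by Lemma \ref{lem:class}(b). So $f_1$ is zero on $H_m$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sharp} and \ref{thm:main}}

As at the end of the proof in \cite{DV}, the Pythagorean theorem turns surjectivity of the projection into a bound on $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Translations and dilations preserve $\beta$, $\theta$, $C$, and the ratio $R/r$, so we may take $B=B(\zero,1)$. Since $\Gr(m,n)$ is compact, some plane $P$ attains the infimum defining $\beta$. Let $p$ be the orthogonal projection onto $P$, and let $s=\sqrt{1-\beta^2}$. As $\beta\leq 1/(2L)<1/(L+1)$, Proposition \ref{prop:disk} applies with the map $\phi$ of Lemma \ref{lem:retraction}.

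Given $z\in P\cap B$, we thus find $y\in M\cap B$ with $p(y)=sz$, and
\[
|z-y|^2=|z-sz|^2+|p(y)-y|^2\leq(1-s)^2+\beta^2.
\]
In the other direction, each $y\in M\cap B$ is within $\beta$ of $p(y)\in P\cap B$. Hence
\[
\theta^m_M(B)^2\leq(1-s)^2+\beta^2=2-2s.
\]
Finally, $1-s\leq 1-s^2=\beta^2$, so $(1-s)^2+\beta^2\leq\beta^4+\beta^2\leq(1+\frac12\beta^2)^2\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B=B(x,r)$ and $\beta=\beta^m_M(B)$. If $\beta\leq1/K$, then Theorem \ref{thm:sharp} gives $\theta^m_M(B)\leq 2\beta\leq K\beta$. Otherwise, $\theta^m_M(B)\leq 1<K\beta$. The second inequality in \eqref{eq:main} holds because $B\subset B(x,2r)$, which gives $\beta\leq2\beta^m_M(B(x,2r))$.
\end{proof}

In the same way, if $\beta^m_M(B(x,2r))\leq 1/(2K)$, then $\beta\leq 1/K$ and
\[
\theta^m_M(B(x,r))\leq2\beta\leq4\beta^m_M(B(x,2r)).
\]
This recovers \cite[Theorem 3.1]{DV}.

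\begin{remark}
The first inequality in \eqref{eq:sharp} cannot be improved. For small $b>0$, let $M\subset\R^{m+1}$ be the graph of $u\mapsto\min\{|u|,b\}$ over $\R^m$, and let $B=B(\zero,1)$. As a $1$-Lipschitz graph, $M$ is $(\sqrt2,R)$-LLC for every $R$. The horizontal plane shows that $\beta^m_M(B)\leq b$.

Every $m$-plane through $\zero$ contains a unit vector $e$ with non-positive last coordinate. For $y=(u,t)\in M\cap B$, either $|u|<b$, or else $t=b$ and $|u|\leq\sqrt{1-b^2}$. Since $b$ is small, in both cases
\[
|e-y|^2\geq(1-|u|)^2+t^2\geq 2-2\sqrt{1-b^2}.
\]
Thus $\theta^m_M(B)^2\geq2-2\sqrt{1-b^2}$. Comparing with \eqref{eq:sharp}, we see that $\beta^m_M(B)=b$ and that equality holds.
\end{remark}

\section{Menger curvature and parametrizations}\label{sec:menger}

As in \cite{DV}, the analytic content of Corollary \ref{cor:menger} is supplied by results of Kolasi\'nski and Kinneberg. Neither was used above.

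\begin{proof}[Proof of Corollary \ref{cor:menger}]
By \cite[Theorem 1]{Kol}, a compact set $X\subset\R^n$ with $\mathcal{E}^{m,l}_q(X)<\infty$ and $q>ml$ is an embedded $C^{1,\alpha}$ manifold, with $\alpha$ as stated, provided that there are $A,A'>0$ such that
\[
\mathcal{H}^m(X\cap B(x,r))\geq Ar^m\quad\text{and}\quad\theta^m_X(B(x,r))\leq A'\beta^m_X(B(x,r))
\]
for all $x\in X$ and all $r$ below a fixed scale. (The Hausdorff distance in \cite{Kol} is defined by a sum in place of a maximum, which affects only $A'$.)

For $X=M$, the second condition is Theorem \ref{thm:main}. For the first, Kinneberg \cite{Kinneberg} proved that in a compact, connected, doubling, LLC metric $m$-manifold without boundary, balls of radius $r$ at most the diameter have $\mathcal{H}^m$-measure at least $cr^m$, for a constant $c>0$. This applies to each of the finitely many components of $M$.
\end{proof}

\end{document}
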